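\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{restated}[1]{\par\medskip\noindent{\bfseries Theorem #1.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\term}[1]{{\bfseries\upshape #1}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On a Finite-Dimensional Tropical Hilbert Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite-dimensional tropical Hilbert scheme that does not refer to a ground field. Its points are sequences of compatible valuated matroids on the monomials in $n+1$ variables of degrees $m,\dots,2m+n+2$, where $m$ is the Gotzmann number. Every point defines a polyhedral complex of the predicted dimension, whose top-dimensional part is balanced and has the predicted degree. The complex depends continuously on the point. The dimension and balancing theorems were previously known for tropical ideals, which require a valuated matroid in every degree.

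We deduce that the variety of a tropical ideal on the torus, realizable or not, is determined with its multiplicities in the Gotzmann degree. Examples show that this degree is optimal for every Hilbert polynomial of a proper subscheme.
\end{abstract}

\maketitle

\section{Introduction}

Speyer \cite{Sp} showed that tropical linear spaces need no ground field: every valuated matroid defines a polyhedral complex of the expected dimension. Their parameter space, the Dressian \cite{HJJS}, is cut out by finitely many tropical equations. The nonlinear counterpart of a valuated matroid is a tropical ideal, introduced by Maclagan and Rinc\'on \cite{MR1} after work of J.~and N.~Giansiracusa \cite{GG}. It consists of a valuated matroid on the monomials of each degree, compatible with multiplication by the variables. Maclagan and Rinc\'on proved that its variety is a finite polyhedral complex and satisfies the Nullstellensatz \cite{MR1}, and that it has the expected dimension and a balanced top-dimensional part \cite{MR2}.

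These theorems assume infinitely many data. No fixed number of degrees determines the tropical ideals with a given Hilbert function \cite{MR1}, and there are uncountably many tropical ideals of degree three in one variable, even with Boolean coefficients \cite{AR}. Their parameter space is an infinite inverse limit. How to work with them using finite information, for instance on a computer, is an open problem recorded in \cite[Questions 1.9.2 and 1.9.3]{GKMV}. By \cite{AR} the ideals themselves cannot all be finitely encoded. We solve the problem for their geometry: an explicit finite range of degrees suffices for all the theorems above, whether or not the data extend to higher degrees.

Let $p\neq0$ be the Hilbert polynomial of a subscheme of $\PP^n$, let $m$ be at least its Gotzmann number $g(p)$, and put $D=2m+n+2$. Let $\HH$ be the set of sequences $I=(I_m,\dots,I_D)$, where $I_d$ is a tropical linear space of codimension $p(d)$ in the space of tropical forms of degree $d$, and $x_iI_d\subset I_{d+1}$ for all $i$. It is a compact space defined by finitely many tropical quadrics. Let $V(I)$ be the set of common zeros of $I_m$ in the tropical torus. The rank function of $I_m$ determines a Hilbert polynomial $p_I^{\tor}$, which accounts for the part of $I$ outside the coordinate hyperplanes (subsection \ref{sub:sat}). The main theorem reads as follows.

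\begin{restated}{\ref{thm:main}}
Let $I\in\HH$. Then $V(I)$ is the zero set of $I_d$ for every $m\le d\le D$. It is empty if and only if $I_m$ contains a monomial, and if and only if $p_I^{\tor}=0$. Otherwise it is the support of a polyhedral complex of dimension $r=\deg p_I^{\tor}$. The $r$-dimensional cells carry positive integer weights, determined by $I_m$, and form a balanced cycle whose degree is $r!$ times the leading coefficient of $p_I^{\tor}$.
\end{restated}

For tropical ideals this makes the finite tropical basis theorem of \cite{MR1} effective.

\begin{restated}{\ref{thm:ideals}}
Let $I$ be a homogeneous tropical ideal with Hilbert function $H_I$ and Hilbert polynomial $p\ne0$. If $m\ge g(p)$ and $H_I(m)=p(m)$, the circuits of degree $m$ form a tropical basis, and they determine the multiplicities of the top-dimensional cells. One can take $m=g(p)$ whenever $I:x_i=I$ for some $i$.
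\end{restated}

The last condition holds for the homogenization of any tropical ideal on affine space or on the torus. For saturated ideals over a valued field, the bound $g(p)$ on the degree of a tropical basis is due to Alessandrini and Nesci \cite{AN}, as is its reduction to a bound on the degree of a monomial in an initial ideal. They obtain the latter bound from primary decomposition, which is not available here. We use instead a numerical lemma: the Gotzmann number drops under every nontrivial residuation with respect to a hyperplane.

The varieties also form a continuous family over $\HH$, including their components of lower dimension.

\begin{restated}{\ref{thm:cont}}
If $I^k\to I$ in $\HH$, then $V(I^k)\to V(I)$ in the sense of Kuratowski. There is a constant $\kappa=\kappa(n,p,m)$ such that, if the Pl\"ucker vectors of $I_m$ and $I'_m$ differ by at most $\varepsilon$, then $V(I)$ and $V(I')$ are at Hausdorff distance at most $\kappa\varepsilon$.
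\end{restated}

The proof of balancing in \cite{MR2} rests on specialization of variables in a tropical ideal. Our proof starts from the monomial initial ideals of $I$, which extend to all degrees by Gotzmann's persistence theorem. Their multidegrees fit together into a piecewise polynomial, from which we extract weights as in \cite{Br,KP}. For classical varieties, Dickenstein, Feichtner and Sturmfels \cite{DFS} compute the cycles of the initial ideals by intersecting the tropical variety with orthants. We recover the tropical cycle by inverting that formula.

The paper is organized as follows. Section \ref{sec:prelim} collects the results that we quote. In section \ref{sec:trunc} we introduce truncated tropical ideals, prove the degree bound, and construct their cycles. The three theorems above are proved in section \ref{sec:app}. The numerical lemma is stated in section \ref{sec:trunc}, and its proof is deferred to section \ref{sec:num}. Section \ref{sec:ex} shows that the degree $g(p)$ cannot be lowered, and that conditions in a single degree are not enough for the main theorem.

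\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert polynomials}

Let $\Mon_d$ be the set of monomials of degree $d$ in $x_0,\dots,x_n$. We identify monomials with their exponent vectors, and sets of variables with sets of indices. For a homogeneous ideal $N\subset S=\mathbb{Q}[x_0,\dots,x_n]$, the Hilbert function $H_N$ and the Hilbert polynomial are those of $S/N$. Polynomials are ordered by their values at large integers.

For integers $a\ge0$ and $s$, let $[a,s]$ be the polynomial $d\mapsto\binom{d+a-s}{a}$. Then $[0,s]=1$, and
\begin{equation}\label{eq:pascal}
[a,s]=[a,s+1]+[a-1,s]\qquad(a\ge1).
\end{equation}
Every Hilbert polynomial has a unique \term{Gotzmann expansion}
\[
p=\sum_{i=1}^{g}[a_i,i-1],\qquad a_1\ge\dots\ge a_g\ge0.
\]
Its length $g=g(p)$ is the \term{Gotzmann number}, with $g(0)=0$. The order on Hilbert polynomials is the lexicographic order on the sequences $(a_i)$, padded with $-1$'s. We use the following results of Macaulay and Gotzmann \cite{Go}; see \cite[sec.~4.2, 4.3]{BH}. In (G1) and (G3), $m\ge1$.

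\begin{itemize}
\item[(G1)] On Hilbert polynomials with $g(p)\le m$, the map $p\mapsto p(m)$ is strictly increasing. Indeed, the expansion evaluated at $m$ is the $m$-th Macaulay representation of $p(m)$.
\item[(G2)] A saturated ideal with Hilbert polynomial $p$ is $g(p)$-regular, and its Hilbert function equals $p(d)$ for $d\ge\max(g(p)-1,0)$. Hence $H_N(d)\ge p(d)$ in this range for every $N$ with Hilbert polynomial $p$.
\item[(G3)] If $g(p)\le m$ and $H_N(m)=p(m)$, then $H_N(d)\le p(d)$ for $d\ge m$. If moreover $N$ is generated in degree $m$ and $H_N(m+1)=p(m+1)$, then $H_N(d)=p(d)$ for all $d\ge m$.
\end{itemize}

\subsection{Monomial ideals}\label{sub:mon}

The \term{$K$-polynomial} of a monomial ideal $N$ is $K_N=\prod_i(1-x_i)\sum_{a\notin N}a$, the sum being over monomials.

\begin{lemma}\label{lem:persist}
Let $1\le m<D$ and $g(p)\le m$. For $m\le d\le D$, let $N'_d\subset\Mon_d$ have a complement of size $p(d)$, and suppose $x_iN'_d\subset N'_{d+1}$ for all $i$ and all $d<D$. Let $N$ be the ideal generated by $N'_m$. Then $H_N(d)=p(d)$ for all $d\ge m$, we have $N\cap\Mon_d=N'_d$ for $m\le d\le D$, and $\deg K_N\le m+n$.
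\end{lemma}
\begin{proof}
Since $N\cap\Mon_d\subset N'_d$, the first two claims follow from (G3). By (G2), $N$ is the part of degree $\ge m$ of its saturation, so it is $m$-regular. Its projective dimension is at most $n$, so all its minimal syzygies have degree at most $m+n$.
\end{proof}

Fix $r\ge0$. For a Hilbert polynomial $p$ of degree at most $r$, let $\delta(p)\ge0$ be $r!$ times the coefficient of $d^r$. Let $N$ be a monomial ideal with Hilbert polynomial $p$. The letter $\sigma$ will denote a set of $r+1$ variables. Let $e_\sigma(N)$ be the multiplicity of $N$ along the corresponding coordinate $r$-plane. This is the number of monomials $b$ in the variables outside $\sigma$ such that $bc\notin N$ for all monomials $c$ in $\sigma$. We have $\sum_\sigma e_\sigma(N)=\delta(p)$. By \cite[sec.~8.5]{MiS}, the homogeneous part of degree $n-r$ of $K_N(\exp(-t_0),\dots,\exp(-t_n))$ is the \term{multidegree}
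\[
P_N(t)=\sum_\sigma e_\sigma(N)\prod_{j\notin\sigma}t_j .
\]

\subsection{Tropical linear spaces}\label{sub:lin}

References for this subsection are \cite{MT} and \cite[sec.~2, 3]{MR1}. Let $\T=\R\cup\{\infty\}$, with the operations $\min$ and $+$. A minimum \term{vanishes} if it is $\infty$ or is attained at least twice.

A valuated matroid of rank $h$ on a finite set $E$ is given by its Pl\"ucker vector $\pi:\binom Eh\to\T$. This vector is not identically $\infty$, is defined up to an additive constant, and satisfies the tropical Pl\"ucker relations. Its \term{circuits} are the vectors $f$, not identically $\infty$, with $f_a=\pi(U\setminus a)$ on a set $U$ of size $h+1$ and $f_a=\infty$ elsewhere. They generate a $\T$-module $L\subset\T^E$, a \term{tropical linear space} of codimension $h$. A vector $f$ lies in $L$ if and only if $\min_{a\notin A}(f_a+\pi(A\cup a))$ vanishes for every $A$ of size $h-1$.

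The supports of the elements of $L$ are the cycles (unions of circuits) of a matroid of rank $h$, the \term{matroid of $L$}. Intersections of $L$ with coordinate subspaces and coordinate projections of $L$ are tropical linear spaces, whose matroids are the corresponding restrictions and contractions. If $L\subset L'$, the matroid of $L'$ is a quotient of that of $L$. Its rank is therefore at most $h$, with equality only if the two matroids coincide.

Let $E=\Mon_d$ and $w\in\R^{n+1}$. The \term{initial form} $\ini_wf$ is the set of monomials $a$ in the support of $f$ that minimize $f_a+a\cdot w$. The initial forms of the elements of $L$ are the cycles of a matroid of rank $h$, whose bases are the sets $B$ minimizing
\[
\pi^w(B)=\pi(B)-\sum_{b\in B}b\cdot w .
\]
We give this matroid the trivial valuation and denote its tropical linear space by $\ini_wL$. For small $\varepsilon>0$ we have $\ini_t\ini_wL=\ini_{w+\varepsilon t}L$.

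\subsection{Piecewise polynomials}\label{sub:pp}

Let $U$ be a real vector space of dimension $c$ with a lattice. A \term{piecewise polynomial} of degree $k$ is a continuous function on $U$ that is a homogeneous polynomial of degree $k$ on each cone of some complete rational fan. By \cite{Br}, see also \cite{KP}, there is a real linear functional $\int$ on piecewise polynomials of degree $c$ with the following properties.

\begin{itemize}
\item[(P1)] If $f$ equals a polynomial $f_K$ on each maximal cone $K=\{y^K_1,\dots,y^K_c\ge0\}$ of a complete rational simplicial fan, then
\[
\int f=\sum_K\frac{|\det(y^K_1,\dots,y^K_c)|}{y^K_1\cdots y^K_c}\,f_K ,
\]
where determinants are taken in a basis of the lattice.
\item[(P2)] It vanishes on the product of a linear function and a piecewise polynomial of degree $c-1$.
\item[(P3)] It takes integer values on piecewise polynomials with integer coefficients.
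\end{itemize}

\section{Truncated Tropical Ideals}\label{sec:trunc}

\subsection{Residuals and traces}

A \term{truncated ideal} of \term{height} $D$ is a sequence $I$ of tropical linear spaces $I_d\subset\T^{\Mon_d}$, $0\le d\le D$, with $x_iI_d\subset I_{d+1}$ for $d<D$. For $D=\infty$ this is a homogeneous tropical ideal. Let $H_I(d)$ be the codimension of $I_d$. We say that $I$ is \term{$m$-admissible} if $m\le D$ and there is a Hilbert polynomial $p_I$ with
\[
g(p_I)\le m,\qquad H_I(d)=p_I(d)\quad\text{for }m\le d\le D .
\]
By (G1), $p_I$ is determined by $H_I(m)$. Such an ideal is also $m'$-admissible for $m\le m'\le D$, with the same polynomial. Inclusions between truncated ideals refer to the degrees in which both are defined. If $I\subset I'$ are $m$-admissible, then $p_I\ge p_{I'}$ by (G1).

For a monomial $u$, the \term{residual} $I:u=\{f\mid uf\in I\}$ is a truncated ideal of height $D-\deg u$ that contains $I$. For a variable $x$, the \term{trace} $I|_x$ is obtained by erasing all terms divisible by $x$. It is a truncated ideal of height $D$ in the other variables. These operations restrict and contract the matroids of $I$, so
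\begin{equation}\label{eq:exact}
H_I(d)=H_{I:x}(d-1)+H_{I|_x}(d).
\end{equation}

Multiplication by a variable $x$ sends cycles to cycles. Hence the closure operators of the matroids of $I$ satisfy $x\cl(A)\subset\cl(xA)$. Given a monomial order $\prec$, put
\begin{equation}\label{eq:greedy}
N'_d=\{a\in\Mon_d\mid a\in\cl\{b\in\Mon_d\mid b\prec a\}\}.
\end{equation}
Then $x_iN'_d\subset N'_{d+1}$, and the complement of $N'_d$ is the greedy basis. In particular this complement contains a basis of each initial segment of $\Mon_d$.

The next lemma is proved in section \ref{sec:num}.

\begin{lemma}\label{lem:num}
Let $p,q,q'$ be Hilbert polynomials with $p(d)=q(d-1)+q'(d)$ and $p\ge q$. Then $g(q')\le g(p)$. If $q\ne p$, then $g(q)<g(p)$.
\end{lemma}

\begin{prop}\label{prop:res}
Let $I$ be $m$-admissible of height $D>m\ge1$, and let $x$ be a variable. Then $I:x$ and $I|_x$ are $m$-admissible, $p_I(d)=p_{I:x}(d-1)+p_{I|_x}(d)$, and $g(p_{I|_x})\le g(p_I)$. Moreover, exactly one of the following holds.
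\begin{itemize}
\item[(a)] $p_{I:x}=p_I$, and $I:x$ and $I$ have the same matroids in degrees $m,\dots,D-1$.
\item[(b)] $g(p_{I:x})<g(p_I)$, and $I:x$ is $(m-1)$-admissible.
\end{itemize}
\end{prop}

In case (a) we call $x$ \term{regular} for $I$.

\begin{proof}
Take a reverse lexicographic order in which the multiples of $x$ form an initial segment in each degree. Let $N$ be the ideal given by \eqref{eq:greedy} and lemma \ref{lem:persist}. For $m\le d\le D$ we have
\[
H_{I:x}(d-1)=H_{N:x}(d-1),\qquad H_{I|_x}(d)=H_{N+(x)}(d).
\]
Let $q$ and $q'$ be the Hilbert polynomials of $N:x$ and $N+(x)$. Lemma \ref{lem:num} applies with $p=p_I$, so $g(q),g(q')\le g(p)\le m$. By (G2), for $d\ge m$ we have $H_{N:x}(d-1)\ge q(d-1)$ and $H_{N+(x)}(d)\ge q'(d)$. The left sides add up to $p(d)$, and so do the right sides. Thus both inequalities are equalities.

If $q=p$, the spaces $I_d\subset(I:x)_d$ have equal codimension for $m\le d<D$, which gives (a). If $q\ne p$, lemma \ref{lem:num} gives (b).
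\end{proof}

\subsection{Initial ideals}

For $w\in\R^{n+1}$, the spaces $\ini_wI_d$ form a truncated ideal $\ini_wI$ with the same Hilbert function as $I$. Let $V(I_d)\subset\R^{n+1}$ be the set where all elements of $I_d$ vanish. Thus $w\in V(I_d)$ if and only if $\ini_wI_d$ contains no monomial.

\begin{thm}\label{thm:bound}
Let $I$ be $m$-admissible of height $D$. If $I$ contains a monomial, it contains one of degree $m$. Moreover $V(I_d)=V(I_m)$ for $m\le d\le D$.
\end{thm}
\begin{proof}
We prove the first claim by induction on $m$. If $m=0$, then $p_I=0$ and $I$ contains the constants. Let $m\ge1$, and suppose that the least degree of a monomial in $I$ exceeds $m$. Write a monomial of least degree as $xa$, with $x$ a variable, so that $a\in I:x$. If $x$ is regular, then $a\in I$, against minimality. Otherwise $I:x$ is $(m-1)$-admissible, and by induction it contains a monomial $b$ of degree $m-1$. Then $xb\in I$, again against minimality.

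The second claim follows by applying the first to each $\ini_wI$.
\end{proof}

From now on $m\ge1$ is fixed, \term{admissible} means $m$-admissible, and $V(I)=V(I_m)$.

Let $I$ be admissible of finite height $D>m$, with Pl\"ucker vectors $\pi_d$. The \term{Gr\"obner complex} $\Sigma(I)$ is the common refinement of the decompositions of $\R^{n+1}$ into domains of linearity of the functions $w\mapsto\min_B\pi_d^w(B)$, $m\le d\le D$. The spaces $\ini_wI_d$, for these $d$, are constant on the relative interior of each cell, and $V(I)$ is the support of a subcomplex. The linear space $\lin C$ parallel to a cell $C$ is rational and contains $\one=(1,\dots,1)$. Dimensions of cells are counted modulo $\R\one$, so $\dim\lin C=k+1$ for a \term{$k$-cell} $C$.

Let $w$ be in the relative interior of $C$. Then $\Sigma(\ini_wI)$ is the star of $C$. Call two monomials \term{$C$-equivalent} if they define the same linear function on $\lin C$. All bases of the matroid of $\ini_wI_d$ have the same sum as functions on $\lin C$. So two monomials that can be exchanged in a basis are $C$-equivalent. It follows that this matroid is the direct sum of its restrictions to the $C$-equivalence classes.

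In particular, if $w$ is interior to a maximal cell, the matroid has a single basis. Its complement consists of the monomials in $\ini_wI_d$. Lemma \ref{lem:persist} applies to these complements and gives a monomial ideal $N_w(I)$, generated in degree $m$, with Hilbert polynomial $p_I$.

\begin{lemma}\label{lem:dim}
If $V(I)$ contains a $k$-cell $C$, then $p_I\neq0$ and $\deg p_I\ge k$.
\end{lemma}
\begin{proof}
Choose a set $\rho$ of $k+1$ variables that are linearly independent on $\lin C$, and let $w$ be in the relative interior of $C$. The monomials of degree $m$ in $\rho$ are pairwise inequivalent, and none of them lies in $\ini_wI$. Hence they are independent in the matroid of $\ini_wI_m$. Choose an order in which they form an initial segment. Then \eqref{eq:greedy} and lemma \ref{lem:persist}, applied to $\ini_wI$, give a monomial ideal with Hilbert polynomial $p_I$ that contains no monomial in $\rho$.
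\end{proof}

\subsection{Saturation}\label{sub:sat}

Residuation lowers the height, so we must keep track of the degrees that remain. The \term{reserve} of an admissible ideal of height $D$ is
\[
\ell(I)=D-m-g(p_I).
\]
By proposition \ref{prop:res}, the reserve does not decrease on passing to $I|_x$, or to $I:x$ with $x$ not regular. It decreases by one on passing to $I:x$ with $x$ regular. For a set $Y$ of variables, define
\[
p_I^Y=\min\{p_{I:u}\mid u\text{ a monomial in }Y,\ \deg u\le D-m\}.
\]

\begin{lemma}\label{lem:sat}
Suppose $\ell(I)\ge1$, and let $u$ be a monomial in $Y$ of least degree with $p_{I:u}=p_I^Y$.
\begin{enumerate}
\item For every factorization $u=y_1\cdots y_k$ into variables, $y_i$ is not regular for $I:y_1\cdots y_{i-1}$. Hence $k\le g(p_I)$, and all these residuals, including $I:u$, have reserve at least $\ell(I)$. Every variable in $Y$ is regular for $I:u$.
\item If $x$ is regular for $I$, then $p_I^{Y\cup\{x\}}=p_I^Y$.
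\item If $y\in Y$ and $I'$ is admissible of height $D-1$, with $I\subset I'\subset I:y$, then $p_{I'}^Y=p_I^Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y_i$ were regular, then $I:y_1\cdots y_i$ and $I:y_1\cdots y_{i-1}$ would have the same matroid in degree $m+k-i$. Then $I:u$ and $I:(u/y_i)$ would have the same matroid in degree $m$, and so the same polynomial. This contradicts the choice of $u$. Therefore each step lowers the Gotzmann number, and $k\le g(p_I)\le D-m-1$. For $y\in Y$ we get $p_I^Y\le p_{I:uy}\le p_{I:u}$, so $y$ is regular for $I:u$. This proves (1).

For (2), apply (1) to $Y\cup\{x\}$. The monomial obtained is not divisible by $x$, since otherwise we could take $y_1=x$.

For (3), every monomial $v$ in $Y$ of degree at most $D-m-1$ satisfies $p_{I:v}\ge p_{I':v}\ge p_{I:yv}\ge p_I^Y$, and equality holds throughout for $v=u$.
\end{proof}

When $Y$ is the set of all variables we write $p_I^{\tor}=p_I^Y$, and we put $I^{\tor}=I:u$ for a monomial $u$ as in the lemma.

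\begin{lemma}\label{lem:tor}
Suppose $\ell(I)\ge1$.
\begin{enumerate}
\item $V(I^{\tor})=V(I)$. Every cell of $V(I)$ has dimension at most $\deg p_I^{\tor}$.
\item $I$ contains a monomial if and only if $p_I^{\tor}=0$.
\item The matroid of $I_m$ determines $p_I^{\tor}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From $I_m\subset(I:x)_m$ and $x(I:x)_m\subset I_{m+1}$ we get $V(I_{m+1})\subset V(I:x)\subset V(I_m)$. These sets are equal by theorem \ref{thm:bound}. Iterate, and apply lemma \ref{lem:dim} to $I^{\tor}$.

(2) If $p_I^{\tor}=0$, then $u\Mon_m\subset I$. Conversely, if $I$ contains a monomial, then $I^{\tor}$ contains one of degree $m$. Suppose $yb\in I^{\tor}$ has degree $m$, and let $z$ be any variable. Then $yzb\in I^{\tor}$, so $zb\in I^{\tor}$ because the variable $y$ is regular. By such exchanges $I^{\tor}$ contains all of $\Mon_m$.

(3) The matroid of $I_m$ determines $H_I(m)$ and each $H_{I|_x}(m)$. So it determines $p_I$, $p_{I|_x}$ and $p_{I:x}$, and hence which variables are regular. If all are regular, then $p_I^{\tor}=p_I$. If $x$ is not regular, then $p_I^{\tor}=p_{I:x}^{\tor}$, the ideal $I:x$ is $(m-1)$-admissible, and its matroid in degree $m-1$ is a restriction of the given one. Repeat the procedure with that matroid. If degree $0$ is reached, the polynomial is zero.
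\end{proof}

The next proposition replaces the exactness of localization. Fix $r\ge0$, let $\delta$ be as in subsection \ref{sub:mon}, and write $\delta_Y(I)=\delta(p_I^Y)$.

\begin{prop}\label{prop:add}
Suppose $\ell(I)\ge2$ and $\deg p_I\le r$. Let $x\notin Y$, let $s\ge0$ be the least integer such that $x$ is regular for $I:x^s$, and put $I^{(k)}=(I:x^k)|_x$. Then
\[
\delta_Y(I)=\delta_{Y\cup\{x\}}(I)+\sum_{k<s}\delta_Y(I^{(k)}).
\]
\end{prop}
\begin{proof}
We first show, by induction on $g(p_I)$, that
\begin{equation}\label{eq:add}
\delta_Y(I)=\delta_Y(I:x)+\delta_Y(I|_x).
\end{equation}
Suppose some $y\in Y$ is not regular. We have $(I:y):x=(I:x):y$ and
\[
I|_x\subset(I:y)|_x\subset(I|_x):y .
\]
By lemma \ref{lem:sat}(3), none of the three terms of \eqref{eq:add} changes when $I$ is replaced by $I:y$. That ideal has smaller Gotzmann number and reserve at least $2$, so the inductive hypothesis applies.

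Suppose now that every $y\in Y$ is regular. Then $p_{I|_y}(d)=p_I(d)-p_I(d-1)$, so $\delta(p_{I|_y})=0$. Let $K$ be one of $I$, $I:x$, $I|_x$. For a monomial $v$ in $Y$ we have $H_{(K:v)|_y}\le H_{K|_y}\le H_{I|_y}$. By proposition \ref{prop:res} it follows that $\delta(p_{K:vy})=\delta(p_{K:v})$ whenever $K:vy$ has height at least $m$. Hence $\delta_Y(K)=\delta(p_K)$, and \eqref{eq:add} follows from $p_I(d)=p_{I:x}(d-1)+p_{I|_x}(d)$.

The ideals $I:x^k$ with $k\le s$ have reserve at least $2$. Add up \eqref{eq:add} for those with $k<s$. It remains to note that $\delta_Y(I:x^s)=\delta_{Y\cup\{x\}}(I:x^s)=\delta_{Y\cup\{x\}}(I)$, by lemma \ref{lem:sat}(2) and (3).
\end{proof}

\subsection{The cycle of a truncated ideal}

In this subsection $I$ is admissible, $\ell(I)\ge n+2$ and $\deg p_I\le r$. \term{Generic} means outside a finite union of affine hyperplanes. For generic $w$ we write $e_\sigma(I;w)=e_\sigma(N_w(I))$, or simply $e_\sigma(w)$, and $P_w=P_{N_w(I)}$.

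\begin{lemma}\label{lem:wall}
Let $w$ and $w'$ be interior to two maximal cells of $\Sigma(I)$ with a common facet $F$. Then $P_w=P_{w'}$ on $\lin F$. For each $\sigma$ there is a finite arrangement $\mathcal A_\sigma$ of hyperplanes
\[
w_j=\lambda(w_\sigma),\qquad j\notin\sigma,\quad\lambda\text{ an affine function of }w_\sigma=(w_i)_{i\in\sigma},
\]
such that $e_\sigma$ is constant on the generic points of each chamber.
\end{lemma}
\begin{proof}
In each degree $d$ with $m\le d\le m+n$, the complements of $N_w(I)$ and $N_{w'}(I)$ are two bases of the initial matroid at a relative interior point of $F$. So they have the same number of elements in each $F$-equivalence class. This is trivially true for $d<m$. The two $K$-polynomials have degree at most $m+n$, so they are computed from these degrees alone. Hence they agree at $x_i=\exp(-t_i)$ for all $t\in\lin F$, and the first claim follows.

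Let $v\cdot t$ be an equation of $\lin F$. It divides $P_w-P_{w'}$. Setting $t_\sigma=0$, we find that
\[
\sum_{j\notin\sigma}v_jt_j\quad\text{divides}\quad\bigl(e_\sigma(w)-e_\sigma(w')\bigr)\prod_{j\notin\sigma}t_j .
\]
Thus $e_\sigma$ can jump across $F$ only if exactly one $v_j$ with $j\notin\sigma$ is nonzero.
\end{proof}

We extend $e_\sigma$ to the complement of $\mathcal A_\sigma$ as a locally constant function. A \term{$\sigma$-slice} is an affine subspace obtained by fixing $w_\sigma$. The arrangement cuts every slice into a rectangular grid. For $z\in\R^{n+1}$ and small $\eta>0$, define the mixed difference
\[
\mu_\sigma(z)=\sum_{\epsilon}\Bigl(\prod_{j\notin\sigma}(-\epsilon_j)\Bigr)\,e_\sigma(z+\eta\epsilon),
\]
where $\epsilon$ runs over the vectors with $\epsilon_\sigma=0$ and $\epsilon_j=\pm1$ for $j\notin\sigma$. On each slice, $\mu_\sigma$ is supported on the finitely many vertices of the grid. If $Q$ is a box in a slice, with edges parallel to the axes and corners outside $\mathcal A_\sigma$, a telescoping sum gives
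\begin{equation}\label{eq:box}
\sum_{z\in Q}\mu_\sigma(z)=\sum_{c\text{ a corner of }Q}(-1)^{\nu(c)}e_\sigma(c).
\end{equation}
Here $\nu(c)$ is the number of coordinates $j\notin\sigma$ in which $c$ takes the upper value.

For an $r$-cell $C$, let $\iota_\sigma(C)$ be the index in $\Z^\sigma$ of the projection of $\lin C\cap\Z^{n+1}$, or $0$ if the index is infinite.

\begin{lemma}\label{lem:weight}
For each $r$-cell $C$ of $\Sigma(I)$ there is an integer $\omega(C)$ such that $\mu_\sigma(z)=\iota_\sigma(C)\,\omega(C)$ whenever $\iota_\sigma(C)\ne0$ and $z$ is in the relative interior of $C$. On a generic $\sigma$-slice, $\mu_\sigma$ vanishes at all points that are not of this form.
\end{lemma}
\begin{proof}
Let $c=n-r$. By lemma \ref{lem:wall}, the polynomials $P_w$ of the maximal cells containing $C$ define a continuous function $P$ on the star of $C$. Let $U=\R^{n+1}/\lin C$, with the quotient lattice. For a linear section $\phi:U\to\R^{n+1}$, put
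\[
\omega(C)=(-1)^c\int P\circ\phi .
\]
Two sections differ by a linear map to $\lin C$, and the derivatives of $P$ in the directions of $\lin C$ are continuous. So Taylor's formula and (P2) show that $\omega(C)$ is independent of $\phi$. Taking an integral section, we see by (P3) that it is an integer.

If $\iota_\sigma(C)\ne0$, take the section with image $\{t_\sigma=0\}$. On the orthant with signs $\epsilon$, the function $P$ is $e_\sigma(z+\eta\epsilon)\prod_{j\notin\sigma}t_j$. The determinant of the coordinates $t_j$ on $U$ has absolute value $1/\iota_\sigma(C)$. Now (P1) gives $\omega(C)=\mu_\sigma(z)/\iota_\sigma(C)$.

A generic slice meets only cells $C'$ for which $\lin{C'}$ projects onto $\R^\sigma$. If such a cell has dimension greater than $r$, then $\lin{C'}$ contains a vector $t\ne0$ with $t_\sigma=0$. Near a relative interior point of $C'$, the function $\mu_\sigma$ is invariant under small translations along $t$. As it has finite support on the slice, it vanishes there.
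\end{proof}

Let $Z(I)$ be the collection of $r$-cells of $\Sigma(I)$ with the weights $\omega$.

\begin{prop}\label{prop:bal}
$Z(I)$ is balanced.
\end{prop}
\begin{proof}
Let $F$ be an $(r-1)$-cell and let $C_1,\dots,C_k$ be the $r$-cells containing it. Let $u_i\in\Z^{n+1}$ be a primitive generator of $C_i$ modulo $\lin F$. We must show that $\sum_i\omega(C_i)u_i\in\lin F$.

Choose a set $\rho$ of $r$ coordinates that are independent on $\lin F$, and a basis $f_1,\dots,f_r$ of $\lin F\cap\Z^{n+1}$. For $j\notin\rho$, let $\sigma=\rho\cup\{j\}$, and let $\psi_j(t)$ be the determinant of the projections of $f_1,\dots,f_r,t$ to $\R^\sigma$. The forms $\psi_j$ cut out $\lin F$, and $|\psi_j(u_i)|=\iota_\sigma(C_i)$.

Take $z$ in the relative interior of $F$, and a small box $Q$ centered at $z$ in its $\sigma$-slice, with corners outside $\mathcal A_\sigma$. Translate $Q$ by a generic vector $t$ that is very small compared with $Q$. The right side of \eqref{eq:box} does not change. Among the $r$-cells with $\iota_\sigma\ne0$, the translated box meets exactly those $C_i$ for which $\psi_j(u_i)$ has the sign of $\psi_j(t)$, and it meets each of them once. Comparing the two signs of $\psi_j(t)$, we get from lemma \ref{lem:weight} that $\sum_i\omega(C_i)\psi_j(u_i)=0$.
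\end{proof}

The \term{degree} of a balanced $r$-cycle is its intersection number with the standard tropical linear space of dimension $n-r$. Explicitly, for generic $w$,
\[
\deg Z(I)=\sum_\sigma\ \sum_{C\cap(w+O_\sigma)\ne\emptyset}\iota_\sigma(C)\,\omega(C),\qquad O_\sigma=\{t\mid t_\sigma=0,\ t_j>0\text{ for }j\notin\sigma\}.
\]

\begin{prop}\label{prop:deg}
$\deg Z(I)=\delta(p_I^{\tor})$.
\end{prop}
\begin{proof}
Let $E_j$ be the operator that takes the limit as $w_j\to+\infty$. Because of the grid structure, the operators $E_j$ with $j\notin\sigma$ are defined on $e_\sigma$ and commute. By \eqref{eq:box} and lemma \ref{lem:weight}, the proposition is the case of the identity
\begin{equation}\label{eq:incl}
\sum_\sigma\Bigl(\prod_{i\in Y\setminus\sigma}(1-E_i)\Bigr)e_\sigma(I;w)=\delta_Y(I)\qquad(w\text{ generic})
\end{equation}
in which $Y$ contains all variables.

To prove \eqref{eq:incl} we first compute $E_j$. Let $x=x_j$, keep the notation of proposition \ref{prop:add}, and let $\bar w$ be $w$ with the $j$-th coordinate omitted. We claim that, for $j\notin\sigma$ and generic $\bar w$,
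\begin{equation}\label{eq:limit}
E_je_\sigma(I;w)=\sum_{k<s}e_\sigma(I^{(k)};\bar w).
\end{equation}
The truncated ideal $I^{(k)}$ is defined for every $k\le D$. If $x^kf\in I_d$ and $\ini_{\bar w}(f|_x)$ is a monomial $b$, then $\ini_w(x^kf)=x^kb$ for $w_j\gg0$. On the other hand $H_I(d)=\sum_{k=0}^dH_{I^{(k)}}(d-k)$ by \eqref{eq:exact}. Counting shows that, for $w_j\gg0$, all monomials of $\ini_wI_d$ arise in this way.

For such $w$, let $N^{(k)}$ be the monomial ideal in the variables other than $x$ whose monomials are the $b$ with $x^kb\in N_w(I)$. It is generated in degree at most $m$. For $k\le s$ we have $m+k\le D$, so $N^{(k)}$ agrees with $N_{\bar w}(I^{(k)})$ in degree $m$, and hence in all higher degrees. Since $x$ is regular for $I:x^s$, we have $\delta(p_{I^{(s)}})=0$. As $N^{(k)}\supset N^{(s)}$ for $k\ge s$, it follows that $e_\sigma(N^{(k)})=0$ for $k\ge s$. Finally $e_\sigma(N_w(I))=\sum_ke_\sigma(N^{(k)})$ by the definition of $e_\sigma$. This proves \eqref{eq:limit}.

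We now prove \eqref{eq:incl} by induction on $|Y|$, for any number of variables. For $Y=\emptyset$ it reads $\sum_\sigma e_\sigma=\delta(p_I)$. Adding $x=x_j$ to $Y$ subtracts
\[
\sum_{\sigma\not\ni j}\Bigl(\prod_{i\in Y\setminus\sigma}(1-E_i)\Bigr)E_je_\sigma(I;w)
\]
from the left side. The ideals $I^{(k)}$ with $k<s$ have reserve at least $\ell(I)$. By \eqref{eq:limit} and the inductive hypothesis, the quantity subtracted is $\sum_{k<s}\delta_Y(I^{(k)})$. Proposition \ref{prop:add} completes the induction.
\end{proof}

For an $r$-cell $C$, let $\deg\lin C$ be the degree of the linear space $\lin C$ with weight $1$. It is positive: the polyhedron $\{z\in\lin C\mid z\ge w\}$ is nonempty and pointed, and for generic $w$ each of its vertices lies in some $w+O_\sigma$.

\begin{prop}\label{prop:local}
Let $w$ be in the relative interior of an $r$-cell $C$. Then
\[
\omega(C)=\frac{\delta(p^{\tor}_{\ini_wI})}{\deg\lin C}.
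\]
This integer is positive if $C\subset V(I)$, and zero otherwise.
\end{prop}
\begin{proof}
Let $J=\ini_wI$. Its Gr\"obner complex is the star of $C$, and $N_t(J)=N_{w+\varepsilon t}(I)$ for generic $t$ and small $\varepsilon>0$. Therefore $Z(J)$ is $\lin C$ with weight $\omega(C)$, and the formula is proposition \ref{prop:deg} for $J$.

If $C\subset V(I)$, then $\lin C\subset V(J)$, so $p_J^{\tor}$ has degree $r$ by lemma \ref{lem:tor}(1). Otherwise $J$ contains a monomial, and $p_J^{\tor}=0$ by lemma \ref{lem:tor}(2).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The tropical Hilbert scheme}

Let $p\ne0$ be the Hilbert polynomial of a subscheme of $\PP^n$, let $m\ge g(p)$, and let $D=2m+n+2$. The \term{tropical Hilbert scheme} $\HH$ is the set of sequences $(I_m,\dots,I_D)$ of tropical linear spaces $I_d\subset\T^{\Mon_d}$ of codimension $p(d)$ with $x_iI_d\subset I_{d+1}$. Setting $I_d=\{\infty\}$ for $d<m$, we regard its points as admissible ideals of reserve at least $n+2$.

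By subsection \ref{sub:lin}, the inclusion $x_iI_d\subset I_{d+1}$ is equivalent to the vanishing of
\[
\min_{a\in U,\ x_ia\notin A}\bigl(\pi_d(U\setminus a)+\pi_{d+1}(A\cup x_ia)\bigr)
\]
for all $U\subset\Mon_d$ of size $p(d)+1$ and all $A\subset\Mon_{d+1}$ of size $p(d+1)-1$. Together with the Pl\"ucker relations, these quadrics define $\HH$ as a closed subset of a finite product of tropical projective spaces, in which infinite coordinates are allowed. In particular $\HH$ is compact. By (G2), it contains a point for every subscheme of $\PP^n$ with Hilbert polynomial $p$, over every field with a real valuation.

\begin{thm}\label{thm:main}
Let $I\in\HH$. Then $V(I)$ is the zero set of $I_d$ for every $m\le d\le D$. It is empty if and only if $I_m$ contains a monomial, and if and only if $p_I^{\tor}=0$. Otherwise it is the support of a polyhedral complex of dimension $r=\deg p_I^{\tor}$. The $r$-dimensional cells carry positive integer weights, determined by $I_m$, and form a balanced cycle whose degree is $r!$ times the leading coefficient of $p_I^{\tor}$.
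\end{thm}
\begin{proof}
The first claim is theorem \ref{thm:bound}. By that theorem and lemma \ref{lem:tor}(2), $I_m$ contains a monomial exactly when $p_I^{\tor}=0$, and then $V(I)$ is empty.

Suppose $p_I^{\tor}\ne0$. The ideal $I^{\tor}$ has the same variety as $I$, has reserve at least $n+2$, and has Hilbert polynomial of degree $r$. So $\dim V(I)\le r$. By propositions \ref{prop:bal} and \ref{prop:local}, $Z(I^{\tor})$ is balanced, with positive weights on the $r$-cells contained in $V(I)$ and weight zero elsewhere. By proposition \ref{prop:deg} its degree is $\delta(p_I^{\tor})>0$. Hence $V(I)$ is nonempty and has dimension $r$.

For every variable $y$ we have $\ini_wI\subset\ini_w(I:y)\subset(\ini_wI):y$. Applying lemma \ref{lem:sat}(3) at each step from $I$ to $I^{\tor}$, we see that $\ini_wI$ and $\ini_w(I^{\tor})$ have the same polynomial $p^{\tor}$. So the weight at a relative interior point $w$ of $C$ is $\delta(p^{\tor}_{\ini_wI})/\deg\lin C$. By lemma \ref{lem:tor}(3), it is determined by $I_m$.
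\end{proof}

The traces of $I$ are again admissible and have reserve at least $n+2$. The same proof therefore describes the zeros of $I$ in each boundary stratum of tropical projective space. The variety and its weights are obtained from the Pl\"ucker vector of $I_m$ by a finite computation. One computes the domains of linearity of $w\mapsto\min_B\pi_m^w(B)$, keeps the cells whose initial matroid has no loops, and applies to these matroids the procedure of lemma \ref{lem:tor}(3).

\subsection{Tropical ideals}

Let $I$ be a homogeneous tropical ideal. The sets \eqref{eq:greedy}, taken in all degrees, form a monomial ideal $N'$ with Hilbert function $H_I$. So $I$ has a Hilbert polynomial, as shown in \cite{MR1}. A \term{tropical basis} is a finite subset of $I$ with the same zeros as $I$.

\begin{thm}\label{thm:ideals}
Let $I$ be a homogeneous tropical ideal with Hilbert function $H_I$ and Hilbert polynomial $p\ne0$. If $m\ge g(p)$ and $H_I(m)=p(m)$, the circuits of degree $m$ form a tropical basis, and they determine the multiplicities of the top-dimensional cells. One can take $m=g(p)$ whenever $I:x_i=I$ for some $i$.
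\end{thm}
\begin{proof}
By (G2) and (G3) applied to $N'$, we have $H_I(d)=p(d)$ for all $d\ge m$. So all truncations of $I$ of height at least $m$ are admissible. Theorem \ref{thm:bound} shows that $I_m$, and hence its circuits, cut out the variety of $I$ in the torus. Applied to the traces, it gives the same conclusion on the boundary strata.

We check that the weights of theorem \ref{thm:main} are the multiplicities of \cite{MR2}. Let $w$ be interior to a top-dimensional cell $C$ of $V(I)$, and let $K$ be the saturation of $\ini_wI$ by $x_0\cdots x_n$. Proposition \ref{prop:res}(a), applied at every height, shows that $K$ agrees in degrees $\ge m$ with a residual of $\ini_wI$ for which all variables are regular. So its Hilbert polynomial is $p^{\tor}_{\ini_wI}$.

The ideal $K$ defines a translation-invariant matroid on Laurent monomials. The multiplicity of \cite{MR2} is the rank $h$ of the set of monomials with exponent orthogonal to $\lin C$. Each $C$-equivalence class in $\Mon_d$ has rank at most $h$, with equality if it contains a translate of a fixed basis of that set. Let $\chi(d)$ be the number of classes in $\Mon_d$. For some constant $d_0$ we obtain
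\[
h\,\chi(d-d_0)\le H_K(d)\le h\,\chi(d).
\]
The function $\chi$ is the Hilbert function of the closure in $\PP^n$ of the subtorus with tropicalization $\lin C$, whose degree is $\deg\lin C$. Hence $h=\delta(p^{\tor}_{\ini_wI})/\deg\lin C$.

Finally, suppose $I:x_i=I$, and construct $N'$ using the order in the proof of proposition \ref{prop:res}, with $x=x_i$. Then $H_{N':x_i}=H_{I:x_i}=H_{N'}$, so $N':x_i=N'$ and $N'$ is saturated. By (G2), $H_I(d)=p(d)$ for $d\ge g(p)$.
\end{proof}

\subsection{Dependence on the parameter}

We use the supremum norm on $\R^{n+1}$. Two Pl\"ucker vectors \term{differ by at most $\varepsilon$} if they have the same support and, for suitable representatives, their finite entries differ by at most $\varepsilon$.

\begin{thm}\label{thm:cont}
If $I^k\to I$ in $\HH$, then $V(I^k)\to V(I)$ in the sense of Kuratowski. There is a constant $\kappa=\kappa(n,p,m)$ such that, if the Pl\"ucker vectors of $I_m$ and $I'_m$ differ by at most $\varepsilon$, then $V(I)$ and $V(I')$ are at Hausdorff distance at most $\kappa\varepsilon$.
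\end{thm}
\begin{proof}
Consider the continuous function $\HH\times\R^{n+1}\to[0,\infty]$ given by
\[
\lambda_I(w)=\max_{a\in\Mon_m}\ \min_{B\ni a}\pi_m^w(B)-\min_B\pi_m^w(B).
\]
It is zero exactly when $w\in V(I)$, and finite exactly when $I_m$ contains no monomial. We claim that there is a constant $R>0$ with
\begin{equation}\label{eq:loj}
\dist(w,V(I))\le2R\,\lambda_I(w)\qquad\text{for all }I\text{ and }w.
\end{equation}

The set $\HH_1=\{I\in\HH\mid\lambda_I(0)=1\}$ is compact. By theorem \ref{thm:main}, each $I\in\HH_1$ has a point $z\in V(I)$, and then $\lambda_{I'}(z)<1/2$ for all $I'$ near $I$. Taking a finite subcover, we find $R$ such that every $I\in\HH_1$ has a point $z$ with $\|z\|\le R$ and $\lambda_I(z)<1/2$.

The equations of $\HH$ are preserved by the substitutions $\pi_d\mapsto c^{-1}\pi_d^w$, for $c>0$ and $w\in\R^{n+1}$. So if $\lambda_I(w)=c$ is positive and finite, there is a point $w'$ with $\|w'-w\|\le Rc$ and $\lambda_I(w')\le c/2$. Iterating, we converge to a point of $V(I)$ within distance $2Rc$ of $w$. This proves \eqref{eq:loj}.

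Let $I^k\to I$. By continuity of $\lambda$, every accumulation point of a sequence of points of the $V(I^k)$ lies in $V(I)$. If $w\in V(I)$, then $\lambda_{I^k}(w)\to0$, so $\dist(w,V(I^k))\to0$. This is Kuratowski convergence. For the last claim, every $w\in V(I)$ satisfies $\lambda_{I'}(w)\le2\varepsilon$, and symmetrically. So we can take $\kappa=4R$.
\end{proof}

\section{The Gotzmann number of a residual}\label{sec:num}

It remains to prove lemma \ref{lem:num}. The argument uses only Gotzmann expansions.

\subsection{Lengths of expansions}

The following observation is in the spirit of the description of the Gotzmann number by Stanley filtrations in \cite{MS}.

\begin{lemma}\label{lem:length}
Suppose that a Hilbert polynomial is written as $p=\sum_{i=1}^k[a_i,s_i]$, with $a_1\ge\dots\ge a_k\ge0$ and $s_i\le i-1$ for all $i$. Then $k\le g(p)$.
\end{lemma}
\begin{proof}
Let $i$ be the first index with $s_i<i-1$. Replace $[a_i,s_i]$ by $[a_i,s_i+1]$. If $a_i\ge1$, also insert the term $[a_i-1,s_i]$, in a position that keeps the degrees nonincreasing. By \eqref{eq:pascal} the sum is unchanged. No term moves to an earlier position, so the hypotheses still hold, and the number of terms has not decreased.

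The terms of degree $a_1$ are never moved or created, so after finitely many steps they all have $s_i=i-1$. From then on the same applies to the terms of degree $a_1-1$, and so on. The process therefore ends, and it ends with the Gotzmann expansion of $p$.
\end{proof}

\subsection{Proof of lemma \ref{lem:num}}

Write the Gotzmann expansions
\[
q=\sum_{i=1}^k[b_i,i-1],\qquad q'=\sum_{i=1}^l[c_i,i-1].
\]
Put $b_i=0$ for $i>k$ and $c_i=-1$ for $i>l$. By \eqref{eq:pascal}, the difference $\Delta q(d)=q(d)-q(d-1)$ has a Gotzmann expansion whose padded sequence is $(b_i-1)_i$. We have $p-q=q'-\Delta q$. If $p=q$, then $q'=\Delta q$, and so $l\le k=g(p)$.

Suppose $p>q$. Then $q'>\Delta q$, so there is an index $j$ with
\[
c_i=b_i-1\quad(i<j),\qquad c_j\ge b_j .
\]
Since $c_j\ge0$, we have $j\le l$. For $i<j$ we have $b_i=c_i+1>c_j\ge0$, so $j\le k+1$. Using \eqref{eq:pascal} to combine the terms with $i<j$, we get
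\begin{align*}
p&=\sum_{i=1}^k[b_i,i]+\sum_{i=1}^l[c_i,i-1]\\
&=\sum_{i<j}[b_i,i-1]+[c_j,j-1]+\sum_{i=j}^k[b_i,i]+\sum_{i=j+1}^l[c_i,i-1].
\end{align*}
The first $j$ terms have nonincreasing degrees, and all later terms have degree at most $c_j$. Merge the last two sums into one with nonincreasing degrees, preserving the order within each. Then $[b_i,i]$ is in position at least $i+1$, and $[c_i,i-1]$ is in position at least $i$. Lemma \ref{lem:length} gives
\[
g(p)\ge k+l-j+1\ge\max(k+1,\,l),
\]
which proves both assertions. \qed

\section{Examples}\label{sec:ex}

Let $\mathbb K$ be an algebraically closed valued field with an element $t$ of valuation $1$.

\subsection{The Gotzmann degree is needed}

Let $p=\sum_{j=1}^g[a_j,j-1]$ be a Gotzmann expansion with $g\ge1$ and $a_1<n$. Put $y_k=x_k-x_0$ for $k\ge1$, and consider the following ideal of $\mathbb K[x_0,\dots,x_n]$:
\[
\mathfrak a=(y_1^g)+\sum_{j=1}^gy_1^{j-1}(y_{a_j+2},\dots,y_n).
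\]
Up to the order of the variables, it is the saturated lexicographic ideal in the coordinates $x_0,y_1,\dots,y_n$. Its standard monomials are the products of $y_1^{j-1}$, $1\le j\le g$, with the monomials in $x_0,y_2,\dots,y_{a_j+1}$. So its Hilbert polynomial is $p$, and its tropicalization $I$ satisfies $I:x_0=I$.

Since $y_1^g\in\mathfrak a$, the variety $V(I)$ lies in the hyperplane $w_0=w_1$. Every form in $\mathfrak a$ of degree less than $g$ belongs to $(y_2,\dots,y_n)$, and so vanishes at $(1,t,1,\dots,1)$. Hence $(0,1,0,\dots,0)$ is a common zero of all elements of $I$ of degree less than $g$, but it is not in $V(I)$. The degree in theorem \ref{thm:ideals} is thus optimal for every such $p$.

\subsection{Conditions in one degree are not enough}

Take $n=2$ and $p=2$, so that $g(p)=2$. Let $L\subset\T^{\Mon_2}$ be the tropicalization of the span of
\[
x_0^2-x_1^2,\qquad tx_0^2-x_0x_1,\qquad x_0x_2-x_2^2,\qquad x_1x_2-x_2^2 .
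\]
It has codimension $2$. Its matroid consists of two parallel classes, so $L$ contains no monomial. The first quadric forces $w_1=w_0$, and the second forces $w_1=w_0+1$. Thus $L$ has no zeros in the torus, and theorem \ref{thm:main} fails if $D$ is replaced by $m$.

We do not know the least value of $D$ for which the theorem holds. Theorem \ref{thm:bound} and lemma \ref{lem:dim} are already valid for $D=m+1$, and the classical Hilbert scheme is defined in these two degrees. It would be interesting to know whether they also suffice for nonemptiness and balancing.

\begin{thebibliography}{GKMV}

\bibitem[AN]{AN} D.~Alessandrini, M.~Nesci, \emph{On the tropicalization of the Hilbert scheme}, Collect. Math. 64 (2013).

\bibitem[AR]{AR} N.~Anderson, F.~Rinc\'on, \emph{Paving tropical ideals}, J. Algebraic Combin. 56 (2022).

\bibitem[Br]{Br} M.~Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, in Parameter Spaces, Banach Center Publ. 36 (1996).

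\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[DFS]{DFS} A.~Dickenstein, E.~M.~Feichtner, B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007).

\bibitem[GG]{GG} J.~Giansiracusa, N.~Giansiracusa, \emph{Equations of tropical varieties}, Duke Math. J. 165 (2016).

\bibitem[GKMV]{GKMV} J.~Giansiracusa, K.~Kuehn, S.~Mereta, E.~Vital, \emph{Three lectures on tropical algebra}, arXiv:2602.08664.

\bibitem[Go]{Go} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).

\bibitem[HJJS]{HJJS} S.~Herrmann, A.~Jensen, M.~Joswig, B.~Sturmfels, \emph{How to draw tropical planes}, Electron. J. Combin. 16 (2009).

\bibitem[KP]{KP} E.~Katz, S.~Payne, \emph{Piecewise polynomials, Minkowski weights, and localization on toric varieties}, Algebra Number Theory 2 (2008).

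\bibitem[MR1]{MR1} D.~Maclagan, F.~Rinc\'on, \emph{Tropical ideals}, Compos. Math. 154 (2018).

\bibitem[MR2]{MR2} D.~Maclagan, F.~Rinc\'on, \emph{Varieties of tropical ideals are balanced}, Adv. Math. 410 (2022).

\bibitem[MS]{MS} D.~Maclagan, G.~G.~Smith, \emph{Uniform bounds on multigraded regularity}, J. Algebraic Geom. 14 (2005).

\bibitem[MiS]{MiS} E.~Miller, B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[MT]{MT} K.~Murota, A.~Tamura, \emph{On circuit valuation of matroids}, Adv. in Appl. Math. 26 (2001).

\bibitem[Sp]{Sp} D.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008).

\end{thebibliography}

\end{document}
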